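\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.5cm,footskip=0.6cm]{geometry}

\begin{document}

\begin{center}
{\Large{\bf Exact Solution for Driven Brownian Motion with Solid Friction in $d$ Dimensions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider a particle subject to solid friction, Gaussian white noise and a constant force, such as a grain on a tilted vibrating plate. The time-dependent problem has previously been solved exactly in one dimension. We solve it in every dimension $d\ge2$. The Laplace transform of the velocity propagator is obtained as a single integral for any force. For any force below the sliding threshold, we find all the relaxation rates, and the velocity autocorrelation functions parallel and perpendicular to the force at all times, including the contribution of the continuum. Both diffusion coefficients are explicit rational functions of the force. The solution reveals a dynamical transition. When the ratio of the applied force to the friction force reaches $[(d-1)/(d+1)]^2$, which is $1/9$ on a plane, all the discrete transverse modes disappear together. Beyond this point the exponential decay of the transverse autocorrelation acquires a factor $t^{-5/6}\exp(-{\rm const}\times t^{1/3})$, whose constants we calculate. At zero force, the known two-mode approximations in $d=2$ and $d=3$ are the first two terms of our expression.
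\end{abstract}

\newpage
\section{Introduction}\label{sec1}

The Langevin equation with viscous drag is linear. Its Cartesian components are therefore independent, and a constant force merely shifts the mean velocity. Neither property survives when the drag is replaced by solid friction, which has a fixed magnitude and opposes the instantaneous direction of motion. The friction felt along one axis then depends on the velocity along all the others. A force applied in one direction changes the relaxation and the diffusion in every direction. This is the situation of an object on a vibrating plate as soon as the plate is tilted.

Randomly driven motion with solid friction has been realized in several experiments. Goohpattader {\it et al.}~\cite{gmc} measured the drift and diffusion of small objects on a surface in the presence of a bias and white noise. Gnoli {\it et al.}~\cite{gpt} measured the velocity distribution, autocorrelation function and power spectrum of a rotor with dry friction in a granular gas.

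On the theoretical side, the one-dimensional problem is well understood. It was treated by Caughey and Dienes~\cite{cd}, and later by de Gennes~\cite{dg}, who calculated the velocity autocorrelation function (VACF). Touchette {\it et al.}~\cite{tsj,tpj} obtained the exact propagator and power spectrum, allowing for both a constant force and viscous drag. Menzel and Goldenfeld~\cite{mg} and Chen and Just~\cite{cj} studied the statistics of the displacement. More recently, Lequy and Menzel~\cite{lm} treated a smoothed friction law in one dimension, and listed higher dimensions as the first extension to be made.

Much less is known for $d>1$. Hayakawa~\cite{haya} studied the steady state in $d=2$ under a weak force, keeping two angular harmonics, and estimated the diffusion coefficient at zero force. The work closest to ours is that of Das, Puri and Schwartz~\cite{dps}. They mapped the force-free problem to the $d$-dimensional hydrogen atom, and approximated the VACF in $d=2,3$ by two bound states. The continuum was not evaluated, and the diffusion coefficient was found up to an undetermined constant. Through their mapping, the missing force-free quantities can be read off from the oscillator strengths and polarizability of $d$-dimensional hydrogen, which were given by Pedersen~\cite{ped}. A force, however, destroys the rotational symmetry on which these results rest. To our knowledge, no exact time-dependent result is available for a driven particle in $d>1$.

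In this paper, we solve the driven problem for all $d\ge2$. We obtain the propagator [Eq.~(\ref{prop})], the relaxation spectrum [Eqs.~(\ref{exist}) and (\ref{rates})], the two VACFs [Eq.~(\ref{vacf})] and the two diffusion coefficients [Eqs.~(\ref{Dperp}) and (\ref{Dpar})]. We also show that the transverse relaxation changes its character at a critical force, which lies below the sliding threshold. The starting point is that the force adds a term proportional to the cosine of the polar angle to the Coulomb potential. Such a term is known to preserve separability in parabolic coordinates; see Nersessian and Yeghikyan~\cite{ny}, who obtain it from an anisotropic oscillator. We also borrow from atomic physics the expansion in Sturmian functions~\cite{rot}, and the representation of the Coulomb Green function as a single integral~\cite{host}.

This paper is organized as follows. Section~\ref{sec2} introduces the model and derives its exact solution. In Sec.~\ref{sec3}, we extract the long-time behavior and compare with known limits. Section~\ref{sec4} contains a summary.

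\section{Details of Model and Analytical Results}\label{sec2}

We consider the Langevin equation~\cite{dg,haya}
\begin{equation}
m\dot{\vec v}=-\mu|\vec N|\frac{\vec v}{|\vec v|}+\vec F+\vec\zeta(t),\qquad
\langle\zeta_i(t)\zeta_j(t')\rangle=\gamma\,\delta_{ij}\delta(t-t').
\end{equation}
Here $m$ is the mass, $\mu$ the friction coefficient, $|\vec N|$ the normal force, $\vec F$ a constant force, and $\vec\zeta$ a Gaussian noise of zero mean. We measure velocity in units of $\gamma/(m\mu|\vec N|)$ and time in units of $\gamma/(\mu|\vec N|)^2$. The only parameter left is
\begin{equation}
f=\frac{|\vec F|}{\mu|\vec N|}.
\end{equation}
On a plate inclined at an angle $\theta_0$, we have $f=\tan\theta_0/\mu$. We write $v=|\vec v|$, and split $\vec v$ into the component $v_\parallel$ along the force and the $(d-1)$-dimensional remainder $\vec v_\perp$. One Cartesian component of $\vec v_\perp$ is called $v_x$. Throughout, $d\ge2$ and
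\begin{equation}
a=\frac{d-1}{2},\qquad \alpha=1-f,\qquad \beta=1+f .
\end{equation}

The Fokker-Planck equation for the velocity distribution is
\begin{equation}
\frac{\partial P}{\partial t}=\vec\nabla\cdot\left[\frac12\vec\nabla+\vec\nabla W\right]P,\qquad W=v-fv_\parallel .
\end{equation}
Unless stated otherwise we take $0\le f<1$, so that there is a steady state $P_s=e^{-2W}/Z$. We denote averages in this state by $\langle\cdots\rangle$, and the mean of $v_\parallel$ by $V$. The quantities of main interest are
\begin{equation}
C_\parallel(t)=\langle v_\parallel(0)v_\parallel(t)\rangle-V^2,\qquad
C_\perp(t)=\langle v_x(0)v_x(t)\rangle,\qquad
D_i=\int_0^\infty C_i(t)\,dt ,
\end{equation}
where $i=\parallel,\perp$. Cross correlations vanish by symmetry.

As in Ref.~\cite{dps}, we substitute $P=e^{-W}\psi$. This gives $\partial_t\psi=-H\psi$, with
\begin{equation}\label{ham}
H=-\frac12\nabla^2+\frac12|\vec\nabla W|^2-\frac12\nabla^2W
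=-\frac12\nabla^2+\frac{1+f^2}{2}-f\,\frac{v_\parallel}{v}-\frac{a}{v}.
\end{equation}
More precisely, $H$ is the non-negative operator defined by the quadratic form $\frac12\int|\vec\nabla\psi+\psi\vec\nabla W|^2d\vec v$, on the space $\mathcal H^1$ of square-integrable functions with square-integrable gradient. Its ground state is $\phi_0=P_s^{1/2}$, and
\begin{equation}\label{corr}
P(\vec v,t|\vec v\,')=e^{W(\vec v\,')-W(\vec v)}\langle\vec v\,|e^{-Ht}|\vec v\,'\rangle,\qquad
\langle A(0)B(t)\rangle=\langle A\phi_0|e^{-Ht}|B\phi_0\rangle .
\end{equation}

We now introduce the parabolic coordinates $\xi=v+v_\parallel$ and $\eta=v-v_\parallel$, together with the direction $\Omega$ of $\vec v_\perp$. In $d=2$, $\Omega$ is just a sign. We have $v_\perp^2=\xi\eta$ and $2W=\alpha\xi+\beta\eta$. Besides the usual scalar product, we need the weighted one,
\begin{equation}\label{weight}
(\phi,\psi)=\int\frac{d\vec v}{v}\,\phi\,\psi,\qquad
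\frac{d\vec v}{v}=\frac12(\xi\eta)^{a-1}d\xi\,d\eta\,d\Omega .
\end{equation}
With this measure and the weight $e^{-2W}$, the variables $\xi$ and $\eta$ are independent and gamma distributed. This gives
\begin{equation}\label{static}
Z=\frac{\pi^a\,\Gamma(a+1)}{(\alpha\beta)^{a+1}},\qquad
\left\langle\frac1v\right\rangle=\frac{\alpha\beta}{a},\qquad
V=\frac12\frac{\partial\ln Z}{\partial f}=\frac{(a+1)f}{\alpha\beta}.
\end{equation}
Integration by parts also gives $\langle v_i\,\partial_iW\rangle=1/2$ for each component, and in particular $\langle v_x^2/v\rangle=1/2$.

Let $Y_\ell(\vec v_\perp)$ be a real homogeneous harmonic polynomial of degree $\ell$, normalized on the unit sphere. In $d=2$, only $\ell=0,1$ occur. Put $b=a+\ell$. On a function $Y_\ell\,U(\xi,\eta)$, the Laplacian acts on $U$ as it does on an axially symmetric function in $d+2\ell$ dimensions. In that space, $|\vec\nabla\xi|^2=2\xi/v$, $|\vec\nabla\eta|^2=2\eta/v$, $\vec\nabla\xi\cdot\vec\nabla\eta=0$ and $\nabla^2\xi=\nabla^2\eta=2b/v$. Therefore, for any number $s$,
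\begin{equation}\label{sep}
v\,(H+s)\,Y_\ell U=Y_\ell\left[A_p^{(\xi)}+A_q^{(\eta)}-a\right]U,\qquad
A_p^{(\xi)}=-\xi\frac{\partial^2}{\partial\xi^2}-b\frac{\partial}{\partial\xi}+\frac{p^2}{4}\,\xi ,
\end{equation}
where
\begin{equation}
p=\sqrt{\alpha^2+2s},\qquad q=\sqrt{\beta^2+2s},\qquad q^2-p^2=4f .
\end{equation}
In the variable $\sqrt\xi$, $A_p$ is a radial harmonic oscillator in $2b$ dimensions. The force thus enters only by giving the two oscillators different frequencies.

For $p>0$, the eigenvalues of $A_p$ are $p(n+b/2)$ with $n=0,1,\dots$, and its eigenfunctions are
\begin{equation}
\Lambda_n(p,\xi)=\left[\frac{p^b\,n!}{\Gamma(n+b)}\right]^{1/2}e^{-p\xi/2}L_n^{b-1}(p\xi),
\end{equation}
where $L_n^{b-1}$ is a Laguerre polynomial. They form an orthonormal basis for the measure $\xi^{b-1}d\xi$. Hence, for each real $s>-\alpha^2/2$, the functions $\chi_{nk\ell}=\sqrt2\,Y_\ell\,\Lambda_n(p,\xi)\Lambda_k(q,\eta)$ form an orthonormal basis for the product (\ref{weight}). We suppress the label that distinguishes harmonics of equal degree. Writing $\bar n=n+b/2$ and $\bar k=k+b/2$, we have
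\begin{equation}\label{eps}
(H+s)\chi_{nk\ell}=\epsilon_{nk\ell}\,\frac{\chi_{nk\ell}}{v},\qquad
\epsilon_{nk\ell}(s)=\bar n\,p+\bar k\,q-a .
\end{equation}

The singular point $\vec v=0$ causes no difficulty. Each $\chi_{nk\ell}$ belongs to $\mathcal H^1$ and is smooth away from the origin. For $d\ge2$, smooth functions that vanish near the origin are dense in $\mathcal H^1$. Moreover, every $\psi\in\mathcal H^1$ has a finite weighted norm, since $\vec\nabla\cdot(\vec v/v)=2a/v$ implies $a(\psi,\psi)\le\|\psi\|\,\|\vec\nabla\psi\|$. Equation~(\ref{eps}) can therefore be paired with any $\psi\in\mathcal H^1$. If $(H+s)\psi=\phi$, this gives
\begin{equation}\label{pair}
\epsilon_{nk\ell}\,(\chi_{nk\ell},\psi)=(\chi_{nk\ell},v\phi).
\end{equation}
For $s>0$ we have $p+q>2$, so all the $\epsilon_{nk\ell}$ are positive. Completeness then yields
\begin{equation}\label{res}
\langle\vec v\,|(H+s)^{-1}|\vec v\,'\rangle=\sum_{nk\ell}\frac{\chi_{nk\ell}(\vec v)\chi_{nk\ell}(\vec v\,')}{\epsilon_{nk\ell}},\qquad
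\langle\phi|(H+s)^{-1}|\phi\rangle=\sum_{nk\ell}\frac{(\chi_{nk\ell},v\phi)^2}{\epsilon_{nk\ell}} ,
\end{equation}
for any real $\phi$ with $\int(1+v)\phi^2d\vec v<\infty$. These sums are discrete, but they contain the full contribution of the continuous spectrum of $H$.

We first use Eq.~(\ref{res}) to obtain the propagator. We write $1/\epsilon=\int_0^\infty e^{-\epsilon\tau}d\tau$ and define $S_p=p/\sinh(p\tau/2)$. The sums over $n$ and $k$ are given by the Hille-Hardy formula~\cite{erd},
\begin{equation}
\sum_n e^{-p\bar n\tau}\Lambda_n(p,\xi)\Lambda_n(p,\xi')
=\frac{S_p}{2}\,(\xi\xi')^{\frac{1-b}{2}}\,e^{-\frac p2(\xi+\xi')\coth\frac{p\tau}{2}}\,I_{b-1}\!\left(S_p\sqrt{\xi\xi'}\right),
\end{equation}
where $I_\nu$ is a modified Bessel function. The factor $(\xi\xi'\eta\eta')^{\ell/2}$ from the harmonics cancels the $\ell$-dependence of the powers. Put $X=S_p\sqrt{\xi\xi'}$ and $X'=S_q\sqrt{\eta\eta'}$. The remaining sum is Gegenbauer's addition theorem~\cite{erd},
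\begin{equation}
\sum_\ell I_{a-1+\ell}(X)\,I_{a-1+\ell}(X')\,Y_\ell(\Omega)Y_\ell(\Omega')
=\frac{1}{(2\pi)^a}\left(\frac{XX'}{R}\right)^{a-1}I_{a-1}(R),
\end{equation}
with $R^2=X^2+X'^2+2XX'\,\Omega\cdot\Omega'$. In $d=2$ this is the addition formula for $\cosh(X\pm X')$. Collecting the factors, we find
\begin{align}\label{prop}
\int_0^\infty dt\,e^{-st}P(\vec v,t|\vec v\,')
={}&\frac12\,e^{W(\vec v\,')-W(\vec v)}\int_0^\infty d\tau\,e^{a\tau}\left(\frac{S_pS_q}{2\pi}\right)^{a}\frac{I_{a-1}(R)}{R^{a-1}}\nonumber\\
&\times\exp\left[-\frac p2(\xi+\xi')\coth\frac{p\tau}{2}-\frac q2(\eta+\eta')\coth\frac{q\tau}{2}\right],
\end{align}
where
\begin{equation}
R^2=S_p^2\,\xi\xi'+S_q^2\,\eta\eta'+2S_pS_q\,\vec v_\perp\cdot\vec v_\perp{}' .
\end{equation}
On a plane, $I_{a-1}(R)/R^{a-1}=\sqrt{2/\pi}\,\cosh R$, and the integrand is elementary. The existence of a steady state was not used, so Eq.~(\ref{prop}) holds for $s>0$ also in the sliding regime $f\ge1$. For $f<1$ and $s\to0$, the integral is dominated by large $\tau$, with $\epsilon_{000}\simeq as/(\alpha\beta)$. It reduces to $P_s(\vec v)/s$, with the normalization given in Eq.~(\ref{static}).

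Next, we determine the relaxation rates $\lambda$, which form the spectrum of $H$. In Eq.~(\ref{ham}), $|\vec\nabla W|^2\ge\alpha^2$, and the Coulomb term is relatively form-compact. The spectrum below $\alpha^2/2$ is therefore discrete. Setting $s=-\lambda$ and $\phi=0$ in Eq.~(\ref{pair}), we see that $\lambda<\alpha^2/2$ is an eigenvalue if and only if some $\epsilon_{nk\ell}(-\lambda)$ vanishes. The corresponding $\chi_{nk\ell}$ span the eigenspace. The condition reads
\begin{equation}
\bar n\,p+\bar k\sqrt{p^2+4f}=a .
\end{equation}
The left-hand side increases with $p$. There is thus exactly one root $p>0$ when $2\bar k\sqrt f<a$, and none otherwise. The mode $(n,k,\ell)$ exists precisely when
\begin{equation}\label{exist}
f<\left(\frac{d-1}{d-1+2\ell+4k}\right)^2 .
\end{equation}
Solving the quadratic equation for $p$, we obtain its rate,
\begin{equation}\label{rates}
\lambda_{nk\ell}=\frac{\alpha^2-p_{nk\ell}^2}{2},\qquad
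p_{nk\ell}=\frac{a^2-4f\bar k^2}{a\bar n+\bar k\sqrt{a^2+4f(\bar n^2-\bar k^2)}} .
\end{equation}
The condition (\ref{exist}) does not involve $n$. As the force grows, the discrete modes disappear in infinite families, and only the family $k=\ell=0$ survives up to $f=1$.

There are no eigenvalues $\lambda\ge\alpha^2/2$. For such $\lambda$ we have $p^2\le0$, and $A_p$ describes a free particle or an inverted oscillator. Its spectrum is absolutely continuous, and so is that of $A_p^{(\xi)}+A_q^{(\eta)}$, whatever the second term may be. By Eq.~(\ref{sep}), an eigenfunction of $H$ would give an eigenfunction of this sum with finite weighted norm, which is impossible. The spectral densities found below show that the continuum fills the whole range $\lambda\ge\alpha^2/2$.

We now turn to the VACFs. It is simpler to start from the autocorrelation of the deterministic force $-\partial_iW$. Its Laplace transform is
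\begin{equation}
K_i(s)=\langle\phi_0\,\partial_iW|(H+s)^{-1}|\phi_0\,\partial_iW\rangle=\int\frac{\nu_i(d\lambda)}{\lambda+s},
\end{equation}
which defines a finite positive measure $\nu_i$. Since $H(v_i\phi_0)=\phi_0\,\partial_iW$, Eq.~(\ref{corr}) gives
\begin{equation}\label{CK}
C_i(t)=\int\frac{e^{-\lambda t}}{\lambda^2}\,\nu_i(d\lambda).
\end{equation}
To evaluate $K_i$ from Eq.~(\ref{res}), we need
\begin{equation}
v\,\partial_xW=v_x,\qquad v\,\partial_\parallel W=\frac{\alpha\xi-\beta\eta}{2}.
\end{equation}
Hence only $\ell=1$ ($b=a+1$) contributes to $K_\perp$, and only $\ell=0$ ($b=a$) contributes to $K_\parallel$. These values of $\ell$ and $b$ are understood from now on.

The ground state is proportional to $\Lambda_0(\alpha,\xi)\Lambda_0(\beta,\eta)$. The generating function of the Laguerre polynomials gives
\begin{equation}
\Lambda_0(\alpha,\xi)=(1-u^2)^{b/2}\sum_n\left[\frac{(b)_n}{n!}\right]^{1/2}(-u)^n\Lambda_n(p,\xi),\qquad u=\frac{p-\alpha}{p+\alpha},
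\end{equation}
where $(b)_n=\Gamma(b+n)/\Gamma(b)$. The same holds for $\eta$, with $w=(q-\beta)/(q+\beta)$ in place of $u$. The squared coefficients are
\begin{equation}
g_n(u)=\frac{(b)_n}{n!}\,u^{2n}(1-u^2)^b .
\end{equation}
Using $(v_x\phi_0,v_x\phi_0)=\langle v_x^2/v\rangle=1/2$, we obtain
\begin{equation}\label{Kperp}
K_\perp(s)=\frac12\sum_{n,k}\frac{g_n(u)\,g_k(w)}{\epsilon_{nk1}} .
\end{equation}

For $K_\parallel$, we note that $A_p=A_\alpha+s\xi/2$. Multiplying $\Lambda_0(\alpha,\xi)$ by $\xi$ therefore multiplies its $n$th coefficient by $(2p\bar n-a\alpha)/s$, and similarly for $\eta$. The factor $(\alpha\xi-\beta\eta)/2$ becomes
\begin{equation}
\frac{\alpha p\bar n-\beta q\bar k+2af}{s}=\frac{2p\bar n-a\alpha-\beta\epsilon_{nk0}}{s}.
\end{equation}
Using $(\phi_0,\phi_0)=\alpha\beta/a$, we find
\begin{equation}\label{Kpar}
K_\parallel(s)=\frac{\alpha\beta}{as^2}\sum_{n,k}g_n(u)\,g_k(w)\,\frac{(2p\bar n-a\alpha-\beta\epsilon_{nk0})^2}{\epsilon_{nk0}} .
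\end{equation}

Off the cut $s\le-\alpha^2/2$, both $p$ and $q$ have positive real parts, so $|u|,|w|<1$. The series (\ref{Kperp}) and (\ref{Kpar}) then converge locally uniformly away from their poles, and represent $K_i$ in the whole cut plane. The discrete part of $\nu_i$ is given by the residues at $s=-\lambda_{nk\ell}$, where $d\epsilon_{nk\ell}/ds=\bar n/p+\bar k/q$.

The continuous part has the density $-\pi^{-1}{\rm Im}\,K_i(-\lambda+i0)$. On expanding the square in Eq.~(\ref{Kpar}), the terms without a denominator sum to a real polynomial in $s$, because $\sum_ng_n\,p\bar n=b(\alpha^2+s)/(2\alpha)$, and likewise for $\eta$. They do not contribute to this density. For ${\rm Im}\,s>0$ we have ${\rm Im}\,\epsilon>0$, so that $1/\epsilon=-i\int_0^\infty e^{i\theta\epsilon}d\theta$. The sum over $n$ is then a binomial series,
\begin{equation}
M_\alpha(\theta)=\sum_ng_n(u)\,e^{i\theta p\bar n}=\left[\frac{(1-u^2)\,e^{ip\theta/2}}{1-u^2e^{ip\theta}}\right]^b ,
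\end{equation}
and the sum over $k$ gives the analogous function $M_\beta$. Thus
\begin{equation}\label{theta}
K_\perp(s)=-\frac i2\int_0^\infty d\theta\,e^{-ia\theta}M_\alpha(\theta)M_\beta(\theta).
\end{equation}
The relevant part of $K_\parallel$ has the same form, with the prefactor $1/2$ replaced by $\alpha\beta/(as^2)$, and with $M_\alpha$ replaced by $(-2i\partial_\theta-a\alpha)^2M_\alpha$.

Let $s\to-\lambda+i0$, with $\lambda>\alpha^2/2$ and $\lambda\ne\beta^2/2$. Then $p\to i\kappa$ and $u^2\to e^{-2i\varphi}\neq1$, where
\begin{equation}
\kappa=\sqrt{2\lambda-\alpha^2},\qquad \varphi=2\arctan\frac\kappa\alpha,\qquad \sin\varphi=\frac{\alpha\kappa}{\lambda}.
\end{equation}
The denominators of $M_\alpha$ and $M_\beta$ stay away from zero, uniformly for $\theta\ge0$. Hence $M_\beta$ is bounded, while $M_\alpha$ and its derivatives decay exponentially in $\theta$. The limit can therefore be taken inside the integral, and it is locally uniform in $\lambda$. It follows that $\nu_i$ has a continuous density on this range. The points $\alpha^2/2$ and $\beta^2/2$ carry no weight, since they are not eigenvalues.

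The limit of $M_\alpha$ is $[\sin\varphi/\cosh(\kappa\theta/2+i\varphi-i\pi/2)]^b$. We use the standard integral
\begin{equation}
\int_{-\infty}^\infty dy\,e^{ixy}\left|\Gamma\!\left(\frac b2+iy\right)\right|^2=\frac{2\pi\,\Gamma(b)}{[2\cosh(x/2)]^b},\qquad|{\rm Im}\,x|<\pi .
\end{equation}
It shows that $M_\alpha(\theta)=\int dE\,e^{i\theta E}\sigma_\alpha(E)$, where $\sigma_\alpha$ is the Meixner-Pollaczek probability density,
\begin{equation}\label{sigma}
\sigma_\alpha(E)=\frac{(2\alpha\kappa/\lambda)^b}{2\pi\kappa\,\Gamma(b)}\;e^{(\pi-2\varphi)E/\kappa}\left|\Gamma\!\left(\frac b2+\frac{iE}{\kappa}\right)\right|^2 .
\end{equation}
For $\lambda>\beta^2/2$, $\sigma_\beta$ is given by the same expression, with $\beta$ replacing $\alpha$ everywhere, including in $\kappa$ and $\varphi$. For $\lambda<\beta^2/2$, $q$ is still real, and
\begin{equation}\label{sigmab}
\sigma_\beta(E)=\sum_kg_k(w)\,\delta(E-q\bar k).
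\end{equation}

The imaginary part of Eq.~(\ref{theta}) is now a Fourier inversion, which gives the convolution of $\sigma_\alpha$ and $\sigma_\beta$ at the point $a$. Adding the poles and using Eq.~(\ref{CK}), we arrive at the exact VACFs,
\begin{align}\label{vacf}
C_i(t)={}&\sum_{n,k}\left[\frac{g_n(u)\,g_k(w)\,h_i(p\bar n,\lambda)}{\bar n/p+\bar k/q}\,e^{-\lambda t}\right]_{\lambda=\lambda_{nk\ell}}+\int_{\alpha^2/2}^\infty d\lambda\,\rho_i(\lambda)\,e^{-\lambda t},\\
\rho_i(\lambda)={}&\int_{-\infty}^\infty dE\;h_i(E,\lambda)\,\sigma_\alpha(E)\,\sigma_\beta(a-E),\label{rho}
\end{align}
where
\begin{equation}
h_\perp=\frac{1}{2\lambda^2},\qquad h_\parallel=\frac{\alpha\beta\,(2E-a\alpha)^2}{a\lambda^4}.
\end{equation}
The sum runs over the modes allowed by Eq.~(\ref{exist}), excluding the ground state. The quantities $p,q,u,w$ are evaluated at $s=-\lambda$. Equation~(\ref{vacf}) holds for all $t\ge0$, all $0\le f<1$ and all $d\ge2$.

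Finally, we calculate the diffusion coefficients. They are given by $D_i=\langle\phi|H^{-1}|\phi\rangle$, with $\phi=(v_i-\langle v_i\rangle)\phi_0$. It is not necessary to integrate Eq.~(\ref{vacf}). As in the Dalgarno-Lewis method~\cite{dl}, we solve $H\psi=\phi$ directly. At $s=0$ we have $p=\alpha$, $q=\beta$ and
\begin{equation}
\epsilon_{nk\ell}=\alpha n+\beta k+\ell .
\end{equation}
Moreover, $v\phi$ is a finite combination of the $\chi_{nk\ell}$. With $L_n\equiv L_n^{b-1}$, we have
\begin{align}
v\,v_x&=v_x\left[\frac{a+1}{\alpha\beta}-\frac{L_1(\alpha\xi)}{2\alpha}-\frac{L_1(\beta\eta)}{2\beta}\right],\\
v\,(v_\parallel-V)&=\frac{L_2(\alpha\xi)}{2\alpha^2}-\frac{L_2(\beta\eta)}{2\beta^2}-\frac{a+1}{2\alpha\beta}\left[\frac{L_1(\alpha\xi)}{\alpha}-\frac{L_1(\beta\eta)}{\beta}\right].
\end{align}
These identities follow from $v=(\xi+\eta)/2$, $vv_\parallel=(\xi^2-\eta^2)/4$, $L_1(x)=b-x$ and $2L_2(x)=x^2-2(b+1)x+b(b+1)$. The ground state does not appear, so $\psi$ is obtained by dividing each term of $v\phi$ by its $\epsilon_{nk\ell}$. The mean square of $L_n$ in the gamma distribution is $(b)_n/n!$. Hence
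\begin{align}
D_\perp&=\frac12\left[\frac{(a+1)^2}{\alpha^2\beta^2}+\frac{a+1}{4\alpha^2(\alpha+1)}+\frac{a+1}{4\beta^2(\beta+1)}\right],\\
D_\parallel&=\frac{\alpha\beta}{a}\left[\frac{a(a+1)}{16}\left(\frac1{\alpha^5}+\frac1{\beta^5}\right)+\frac{a(a+1)^2}{4\alpha^2\beta^2}\left(\frac1{\alpha^3}+\frac1{\beta^3}\right)\right].
\end{align}
In terms of $d$ and $f$, these become
\begin{align}
D_\perp&=\frac{d+1}{8(1-f^2)^2}\left[d+1+\frac{2(1+2f^2)}{4-f^2}\right],\label{Dperp}\\
D_\parallel&=\frac{(d+1)\left[2d+3+(6d+16)f^2+5f^4\right]}{16(1-f^2)^4}.\label{Dpar}
\end{align}
Physical units are restored by the factor $\gamma^3/(m^2\mu^4|\vec N|^4)$. The force enhances diffusion in both directions, but very unequally. As $f\to1$, we have $D_\perp\simeq(d+1)(d+3)/[32(1-f)^2]$ and $D_\parallel/D_\perp\simeq(1-f)^{-2}$.

\section{Asymptotic Results}\label{sec3}

In this section, we obtain the long-time decay of the two VACFs, and then examine the force-free limit. The explicit results for $d=2$ and $d=3$ are collected in Table~\ref{tab1}.

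\begin{table}[t]
\centering
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|}
\hline
Quantity & $d=2$ & $d=3$\\ \hline
$D_\parallel$ & $\dfrac{3(7+28f^2+5f^4)}{16(1-f^2)^4}$ & $\dfrac{9+34f^2+5f^4}{4(1-f^2)^4}$\\ \hline
$D_\perp$ & $\dfrac{3(14+f^2)}{8(4-f^2)(1-f^2)^2}$ & $\dfrac{9}{(4-f^2)(1-f^2)^2}$\\ \hline
$\dfrac{2\lambda_\parallel}{(1-f)^2}$ & $1-\dfrac{4}{(5+\sqrt{1+24f})^2}$ & $1-\dfrac{4}{(3+\sqrt{1+8f})^2}$\\ \hline
$f_c$ & $1/9$ & $1/4$\\ \hline
$\lambda_\perp$ for $f<f_c$ & $\dfrac49(1-9f^2)$ & $\dfrac38(1-4f^2)$\\ \hline
$Q$ & $(3\sqrt f-1)/2$ & $2\sqrt f-1$\\ \hline
\end{tabular}
\caption{Diffusion coefficients, slowest relaxation rates, critical force, and the parameter $Q$ of Eq.~(\ref{Q}) in two and three dimensions.}
\label{tab1}
\end{table}

We start with the longitudinal VACF. Since $q\ge p$, $\epsilon_{100}$ is the smallest of the $\epsilon_{nk\ell}$ after $\epsilon_{000}$. Each $\epsilon_{nk\ell}(-\lambda)$ decreases with $\lambda$. The spectral gap of $H$ is therefore
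\begin{equation}
\lambda_\parallel\equiv\lambda_{100}=\frac{(1-f)^2}{2}\left[1-\frac{4(d-1)^2}{\left(d+3+\sqrt{(d-1)^2+8(d+1)f}\right)^2}\right].
\end{equation}
Equation~(\ref{rates}) gives $(a+2)p_{100}>a\alpha$ for $f<1$, so this mode has a nonzero weight in Eq.~(\ref{vacf}). Thus $C_\parallel(t)$ decays as $e^{-\lambda_\parallel t}$ for every $f<1$.

The transverse VACF behaves differently. By Eq.~(\ref{exist}), modes with $\ell=1$ exist only for
\begin{equation}
f<f_c=c^2,\qquad c=\frac{d-1}{d+1}.
\end{equation}
In this range $C_\perp(t)$ decays as $e^{-\lambda_\perp t}$, where the slowest mode and its rate are
\begin{equation}\label{lperp}
\chi_{001}\propto v_x\exp\left(-cv+\frac fc\,v_\parallel\right),\qquad
\lambda_\perp\equiv\lambda_{001}=\frac{1-c^2}{2}\left(1-\frac{f^2}{c^2}\right).
\end{equation}
This can be verified by direct substitution in Eq.~(\ref{ham}). The function $\chi_{001}$ ceases to be normalizable at $f=c^2$. Since $p_{001}=(f_c-f)/c$, the rate $\lambda_\perp$ meets the edge $\alpha^2/2$ of the continuum tangentially. The weight of the mode in Eq.~(\ref{vacf}) vanishes as $(f_c-f)^{(d+3)/2}$.

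For $f\ge f_c$, only the continuum is left. The range $\lambda>\alpha^2/2+\delta$ contributes $O(e^{-(\alpha^2/2+\delta)t})$ for any $\delta>0$. The decay is therefore governed by small $\kappa$, where Eqs.~(\ref{sigmab}) and (\ref{rho}) give
\begin{equation}\label{edge}
\rho_\perp=\frac{1}{2\lambda^2}\sum_kg_k(w)\,\sigma_\alpha(a-q\bar k),\qquad q=\sqrt{4f-\kappa^2},\qquad b=\frac{d+1}{2}.
\end{equation}
The argument of $\sigma_\alpha$ in the term $k=0$ is $-Q+O(\kappa^2)$, with
\begin{equation}\label{Q}
Q=\frac{d+1}{2}\left(\sqrt f-\sqrt{f_c}\right).
\end{equation}
By Eq.~(\ref{sep}), $-Q$ acts as the Coulomb charge for the motion in $\xi$ at the edge of the continuum. The transition at $f_c$ is thus a change from attraction to repulsion.

Stirling's formula gives $|\Gamma(b/2+iy)|^2\simeq2\pi|y|^{b-1}e^{-\pi|y|}$ for large $|y|$. The arguments of $\sigma_\alpha$ in Eq.~(\ref{edge}) decrease by $q\simeq2\sqrt f$ at each step in $k$, and $\sum_kg_k=1$. The terms with $k\ge1$ together are therefore smaller than the first by a factor $O(e^{-{\rm const}/\kappa})$. As $\kappa\to0$, we also have $\varphi=2\kappa/\alpha+O(\kappa^3)$ and $1-w^2\to8\beta\sqrt f/(1+\sqrt f)^4$. Consequently,
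\begin{equation}\label{rhoedge}
\rho_\perp\simeq
\begin{cases}
\dfrac{B\,\Gamma(b/2)^2}{2\pi}\,\kappa^{b-1}, & f=f_c,\\[2ex]
B\,Q^{b-1}e^{4Q/\alpha}\,e^{-2\pi Q/\kappa}, & f>f_c,
\end{cases}
\qquad
B=\frac{2}{\alpha^4\Gamma(b)}\left[\frac{32\beta\sqrt f}{\alpha(1+\sqrt f)^4}\right]^b .
\end{equation}
Here $\simeq$ means that the ratio of the two sides tends to one, at fixed $f$.

We insert Eq.~(\ref{rhoedge}) in Eq.~(\ref{vacf}), with $\lambda=(\alpha^2+\kappa^2)/2$ and $d\lambda=\kappa\,d\kappa$. At $f=f_c$ the integral is a gamma function, and for $t\to\infty$,
\begin{equation}\label{crit}
C_\perp(t)\simeq\frac{B}{4\pi}\,\Gamma\!\left(\frac{d+1}{4}\right)^2\Gamma\!\left(\frac{d+3}{4}\right)\left(\frac2t\right)^{\frac{d+3}{4}}e^{-(1-f)^2t/2}.
\end{equation}
For $f_c<f<1$ we use Laplace's method, in the variable $\kappa t^{1/3}$. The exponent $\kappa^2t/2+2\pi Q/\kappa$ has its only minimum at $\kappa=(2\pi Q/t)^{1/3}$, where its second derivative is $3t$. This yields
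\begin{equation}\label{stretch}
C_\perp(t)\simeq\sqrt{\frac{2\pi}{3}}\;B\,Q^{\frac{d-1}{2}}(2\pi Q)^{1/3}e^{4Q/\alpha}\;t^{-5/6}\exp\left[-\frac{(1-f)^2}{2}\,t-\frac32(2\pi Q)^{2/3}\,t^{1/3}\right].
\end{equation}
The exponents $1/3$ and $5/6$ do not depend on the dimension. The asymptotic transverse decay rate is $\lambda_\perp$ below $f_c$, and $(1-f)^2/2$ above it. This rate and its first derivative are continuous at $f_c$, while its second derivative jumps. The steady state and the diffusion coefficients are analytic there.

Let us now compare with known results at $f=0$. In this case $p=q$, and the convolution of two distributions with parameter $b$ is the same distribution with parameter $2b=d+1$. Equation~(\ref{vacf}) for $\langle\vec v(0)\cdot\vec v(t)\rangle=d\,C_\perp(t)$ reduces to
\begin{align}\label{zero}
\langle\vec v(0)\cdot\vec v(t)\rangle={}&\frac{d}{d-1}\sum_{j=0}^\infty\binom{j+d}{j}\frac{p_j^2}{\lambda_j^2}\,u_j^{2j}(1-u_j^2)^{d+1}e^{-\lambda_jt}\nonumber\\
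&+\frac{1}{4\pi\Gamma(d)}\int_0^\infty d\kappa\,\frac{(2\kappa)^{d+1}}{\lambda^{d+3}}\,e^{a(\pi-4\arctan\kappa)/\kappa}\left|\Gamma\!\left(a+1+\frac{ia}{\kappa}\right)\right|^2e^{-\lambda t}.
\end{align}
Here $p_j=(d-1)/(d+1+2j)$, $\lambda_j=(1-p_j^2)/2$, $u_j=(j+1)/(j+d)$ and $\lambda=(1+\kappa^2)/2$. The weights of $j=0,1$ are $3^5/2^9$ and $5^5/(2\times3^9)$ in $d=2$, and $2^{15}/3^9$ and $3^7/2^{13}$ in $d=3$. These are exactly the two terms found in Ref.~\cite{dps}. If we formally set $d=1$ in the integral, it becomes $(16/\pi)\int_0^\infty d\kappa\,\kappa^2(1+\kappa^2)^{-4}e^{-\lambda t}$, which is the known one-dimensional VACF~\cite{dg,dps}.

At $f=0$, Eqs.~(\ref{Dperp}) and (\ref{Dpar}) both give $D=(d+1)(2d+3)/16$. In $d=3$ this is $9/4$, half the polarizability of hydrogen, as the mapping requires. The two modes kept in Ref.~\cite{dps} account for about $47\%$ of $D$ in $d=2$, and $75\%$ in $d=3$. We regard these force-free formulas as checks, since they are the counterparts of the atomic results of Ref.~\cite{ped}.

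A check at finite force is obtained by setting $d=1$ in Eq.~(\ref{Dpar}). In one dimension, $D=\langle y^2\rangle/2$, where $y(v)$ solves $-y'/2+W'y=v-V$. The solution is $y=1/(2\alpha\beta)+v/\alpha$ for $v>0$, and $y=1/(2\alpha\beta)-v/\beta$ for $v<0$. This gives $D=(5+22f^2+5f^4)/[8(1-f^2)^4]$, in agreement with Eq.~(\ref{Dpar}).

\section{Summary}\label{sec4}

We have solved the velocity dynamics of a Brownian particle with solid friction and a constant force in all dimensions $d\ge2$. In parabolic coordinates, the problem reduces to two oscillators whose frequencies are split by the force. This gives the Laplace-transformed propagator for any force. Below the sliding threshold, it also gives the complete relaxation spectrum, the longitudinal and transverse VACFs, and the diffusion tensor, without approximation.

The longitudinal VACF always decays with a discrete rate. The transverse VACF does so only for $f<f_c=[(d-1)/(d+1)]^2$. At $f_c$ its exponential decay is multiplied by $t^{-(d+3)/4}$, and above $f_c$ by the stretched exponential of Eq.~(\ref{stretch}). This transition has no counterpart in one dimension. For a plate, the model places it at the inclination $\tan\theta_0=\mu/9$, far below the angle of sliding. The ratio $D_\parallel/D_\perp$ depends only on $\tan\theta_0/\mu$, and not on the mass or the noise strength, so it offers a simple experimental test.

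Our method relies on the friction being purely of the solid type, since an additional viscous drag spoils the separation in Eq.~(\ref{sep}). That case, and the full distribution of the displacement, remain open.

\end{document}
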